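\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scattering length ratio of a strongly ferromagnetic spinor Bose-Einstein condensate without a density calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering length ratio of the strongly ferromagnetic $^7$Li condensate, $a_2/a_0=0.27(6)$, and the difference $a_2-a_0$ were extracted from experiment with approximate formulas whose errors were not controlled. We derive relations that hold in the full three-dimensional Gross-Pitaevskii theory and contain neither the density nor the atom number. In every trap, the interaction ratio $2|c_2|/c_0$ lies between $1$ and $q_c/(\mu-\varepsilon_0)$, where $q_c$ is the critical quadratic Zeeman energy, $\mu$ the chemical potential, and $\varepsilon_0$ the zero-point energy. No stronger trap-independent bound follows from this quotient. In the pancake trap of the experiment, $q_c$ and $\mu$ fix $a_2/a_0$ within $\pm0.002$, and $\mu$ can be bounded through the cloud size. The published critical field and cloud size give $0.268<a_2/a_0<0.315$. This interval is conditional on the size, which has no published error and conflicts with the published chemical potential. We also show that trap anisotropy does not shift the mean of the two-dimensional breathing oscillation, and we give a null measurement of $a_2/a_0$ that is exact in any trap.
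\end{abstract}
\maketitle

\section{Introduction}

A spin-1 Bose gas has two $s$-wave scattering lengths, $a_0$ and $a_2$, for collisions with total spin 0 and 2~\cite{Ho,Ohmi}. Their ratio sets the strength of magnetism relative to the density interaction. In $^{87}$Rb and $^{23}$Na the two lengths nearly coincide. For $^7$Li, calculations from molecular levels give $a_0=23.9\,a_{\rm B}$ and $a_2=6.8\,a_{\rm B}$, where $a_{\rm B}$ is the Bohr radius~\cite{SKU,JH}.

Huh, Kim, Kwon, and Choi realized this strongly ferromagnetic condensate and reported $a_2-a_0=-18(3)\,a_{\rm B}$ and $a_2/a_0=0.27(6)$~\cite{Huh}. We know of no later measurement with smaller errors. To obtain the difference from the magnetic phase transition, they applied the uniform-gas formula for the critical point~\cite{Sadler,Saito} at the peak density. That density had a 17\% uncertainty and was itself inferred from a calculated scattering length. The ratio came from a breathing oscillation, analyzed for an isotropic two-dimensional trap in the Thomas-Fermi approximation. The correction for anisotropy was left to numerical work.

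The instability of a trapped polar condensate is known to be a linear eigenvalue problem. It has been studied with model profiles and numerically~\cite{Baraban,Klempt,Schmied}, and trapped phase boundaries have recently been estimated variationally~\cite{Satapathy}. The crossover to two dimensions is described by limit theorems~\cite{Schnee} and approximate equations~\cite{Mateo}. These works do not give explicit error bounds for a scattering length ratio inferred from data. Our starting point is an observation of Yu and Blakie~\cite{Yu}: the stationary equations for real fields decouple at $a_0=4a_2$, and $^7$Li is close to this point.

In this work, we show that this closeness makes the critical field an accurate measure of $a_2/a_0$. We determine exactly which interaction ratios are compatible with a given quotient of the critical point and the chemical potential. We then narrow the range for pancake traps, without reducing the dimension or dropping the kinetic energy. We also settle the anisotropy question of Ref.~\cite{Huh} for the two-dimensional model used there. All results are analytic and are proved within zero-temperature mean-field theory with contact interactions. We report no new data.

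The paper is arranged as follows. Section~II defines the model, and Sec.~III lists the experimental inputs. Section~IV treats the critical point and then the spin flip. Section~V gives a summary and outlook, and the appendix contains the remaining proofs.

\section{Spin-dependent interaction energy in a trap}

The energy of a condensate $\Psi=(\psi_1,\psi_0,\psi_{-1})$ of $N$ atoms is
\begin{align}
E[\Psi]={}&\sum_{k=0,\pm1}\langle\psi_k|H_0+qk^2|\psi_k\rangle\nonumber\\
&+\frac12\int\left(c_0n^2+c_2|\mathbf F|^2\right),
\end{align}
where $H_0=-\hbar^2\nabla^2/2m+V$, $n$ is the density, $\mathbf F$ is the spin density, and $q$ is the quadratic Zeeman energy. The trap $V\ge0$ is smooth and tends to infinity at large distance, with polynomially bounded derivatives. The couplings are $c_0=4\pi\hbar^2(2a_2+a_0)/3m$ and $c_2=4\pi\hbar^2(a_2-a_0)/3m$. We assume $0<a_2<a_0$ and define
\begin{equation}
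s=\frac{2|c_2|}{c_0}\in(0,2),\qquad \gamma=\frac{a_2}{a_0}=\frac{2-s}{2+2s}.
\end{equation}
The calculated values for $^7$Li are $s=0.912$ and $\gamma=0.285$.

The polar state is $\Psi=(0,\sqrt N\phi,0)$, where $\phi$ is the normalized minimizer of the scalar Gross-Pitaevskii (GP) energy. This minimizer exists, is unique up to a phase, and can be chosen positive~\cite{LSY}. It satisfies
\begin{equation}
L\phi=0,\qquad L=H_0+U-\mu,\qquad U=c_0N\phi^2 .
\label{GP}
\end{equation}
Since $\phi>0$, it is the nondegenerate ground state of $L$, so $L\ge0$.

Let $\chi$ and $\varepsilon_0$ be the ground state and ground energy of $H_0$, and put $M=\mu-\varepsilon_0$. Our analysis rests on the function
\begin{equation}
\Lambda(\sigma)=\max_{\|u\|=1}\langle u|\sigma U-L|u\rangle ,
\label{Lambda}
\end{equation}
whose maximizer $u_\sigma$ is positive. Because $L-U=H_0-\mu$, two of its values are known in every trap:
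\begin{equation}
\Lambda(0)=0,\qquad \Lambda(1)=M .
\label{ends}
\end{equation}

As a maximum of linear functions, $\Lambda$ is convex. It is strictly convex. If it were linear on an interval, the maximizer at the midpoint would also be a maximizer at both ends. Subtracting the two eigenvalue equations would then make $U$ constant, which is impossible for a positive integrable function.

\section{Experimental inputs}

We call a trap a pancake if
\begin{equation}
V=V_\perp(x,y)+\tfrac12m\omega_z^2z^2,\qquad V_\perp\ge0 .
\end{equation}
For such a trap we write $\mu'=\mu-\hbar\omega_z/2$, which is the chemical potential normally quoted for a quasi-two-dimensional gas. Then $M=\mu'-\varepsilon_\perp$, where $\varepsilon_\perp$ is the in-plane zero-point energy. The in-plane potential energy per atom is $E_{\rm pot}=\int V_\perp\phi^2$. For harmonic $V_\perp$ it follows from the trap frequencies and the widths of an in-situ image, whatever the normalization of the image.

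All numerical energies below are divided by Planck's constant. Reference~\cite{Huh} gives trap frequencies of $(8,10,680)$~Hz, so $\varepsilon_\perp=9$~Hz. Its critical point is $q_c=320(12)$~Hz, where the error is a 95\% fit interval. For the polar condensate it reports $E_{\rm pot}=120$~Hz before the spin flip and, separately, a chemical potential of $320$~Hz. Neither of these two values carries an error.

\section{Results}

\subsection{Critical point in an arbitrary trap}

\textbf{Result 1.} \textit{The following statements hold for every trap and atom number.}

(i) \textit{For $q\ge\Lambda(s)$ the polar state is the only ground state, up to a phase. For $0<q<\Lambda(s)$ it is not a ground state, and it is linearly unstable with a rate $\Gamma$ obeying $\hbar^2\Gamma^2\ge q[\Lambda(s)-q]$. Thus $q_c=\Lambda(s)$.}

(ii) \textit{With $\nu=q_c/M$, exactly one of the relations}
\begin{equation}
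\nu<s<1,\qquad \nu=s=1,\qquad 1<s<\nu
\label{three}
\end{equation}
\textit{holds. Conversely, every such pair with $\nu>0$ and $s<2$ occurs in some trap.}

(iii) \textit{The value $s$ lies between $\nu$ and $(q_c+\varepsilon_0)/\mu$.}

Part (i) gives the familiar linear criterion a global meaning, by a convexity argument of the kind used in Refs.~\cite{LSY,Lin}. Parts (ii) and (iii) turn it into a measurement. In particular, $q_c=\mu-\varepsilon_0$ if and only if $a_0=4a_2$. Near that point the interval in Eq.~\eqref{three} is short, even if nothing is known about the trap.

To prove (i), we use the standard identity $|\mathbf F|^2=n^2-|\alpha|^2$, with $\alpha=\psi_0^2-2\psi_1\psi_{-1}$. The interaction energy density becomes $(c_0+c_2)n^2/2+|c_2||\alpha|^2/2$. Put $n_P=N\phi^2$ and $n_\perp=|\psi_1|^2+|\psi_{-1}|^2$. Since $|\alpha|\ge|\psi_0|^2-n_\perp$, we have
\begin{align}
|\alpha|^2&\ge2n_P(|\psi_0|^2-n_\perp)-n_P^2,\label{alpha}\\
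n^2&=2n_Pn-n_P^2+(n-n_P)^2 .
\end{align}
The polar energy is $E_P=\mu N-(c_0/2)\int n_P^2$. Collecting terms gives
\begin{align}
E[\Psi]-E_P\ge{}&\langle\psi_0|L|\psi_0\rangle+\frac{c_0+c_2}{2}\int(n-n_P)^2\nonumber\\
&+\sum_{k=\pm1}\langle\psi_k|L-sU+q|\psi_k\rangle .
\label{global}
\end{align}

For $q\ge\Lambda(s)$ each term on the right is nonnegative. They all vanish only if $n=n_P$, $\psi_0$ is a multiple of $\phi$, and $\psi_{\pm1}$ are multiples of $u_s$. A nonzero $\psi_{\pm1}$ would then force $u_s=\phi$, and hence a constant $U$. So the polar state is the only minimizer.

For $q<\Lambda(s)$, take $\psi_{\pm1}=\epsilon u_s$ and $\psi_0=(N-2\epsilon^2)^{1/2}\phi$. This state has zero magnetization. The two sides of Eq.~\eqref{alpha} differ by $(\alpha-n_P)^2=O(\epsilon^4)$, so
\begin{equation}
E-E_P=2\epsilon^2[q-\Lambda(s)]+O(\epsilon^4),
\end{equation}
which is negative for small $\epsilon$.

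For the growth rate, linearize the GP equations with $\psi_{\pm1}=e^{-i\mu t/\hbar}(v+iw)$, where $v$ and $w$ are real. With $A=L+q$, they read $\hbar\dot v=Aw$ and $\hbar\dot w=-(A-sU)v$. The largest rate is therefore given by
\begin{equation}
\hbar^2\Gamma^2=\max_v\frac{\langle v|sU-A|v\rangle}{\langle v|A^{-1}|v\rangle}.
\end{equation}
The choice $v=u_s$ and the bound $A^{-1}\le1/q$ complete (i).

Strict convexity and Eq.~\eqref{ends} give $0<\Lambda(s)<sM$ for $s<1$, and $\Lambda(s)>sM$ for $s>1$. This proves Eq.~\eqref{three}. The converse is proved in appendix~A.

For (iii) we use the pointwise bound $U\le\mu$ from appendix~B. If $s<1$, the trial function $\chi$ in Eq.~\eqref{Lambda} gives
\begin{equation}
q_c\ge M-(1-s)\langle\chi|U|\chi\rangle ,
\label{tangent}
\end{equation}
so $s\le1-(M-q_c)/\mu=(q_c+\varepsilon_0)/\mu$. If $s>1$, then $sU-L\le M+(s-1)\mu$, which gives $s\ge(q_c+\varepsilon_0)/\mu$. Together with Eq.~\eqref{three}, this proves (iii).

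The rate bound shows that the hold time of the experiment was ample. Only 1~Hz below $q_c=320$~Hz, the rate already exceeds $110~{\rm s}^{-1}$, while the hold time was 0.5~s.

\subsection{Critical point in a pancake trap}

In a pancake trap the large axial zero-point energy weakens part (iii). The next result removes most of this loss. It also expresses the chemical potential through the cloud size.

\textbf{Result 2.} (i) \textit{In a pancake trap with $\mu'\le0.8\,\hbar\omega_z$ and $q_c<M$,}
\begin{equation}
\frac{q_c}{M}<s\le1-\frac{M-q_c}{W(\mu')},
\label{pancake}
\end{equation}
\textit{where, with $\beta=2/\sqrt3$,}
\begin{equation}
W(\mu')=\frac{4\mu'\hbar\omega_z}{\mu'+2\hbar\omega_z+\sqrt{(\mu'+2\hbar\omega_z)^2-8\beta\mu'\hbar\omega_z}} .
\end{equation}
\textit{The function $W$ is increasing.}

(ii) \textit{If $V_\perp$ is harmonic, with any anisotropy, then $\mu'\le7E_{\rm pot}/2$ and}
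\begin{align}
\mu'\ge{}&3E_{\rm pot}-\frac{\varepsilon_\perp}{2}-\frac{\hbar\omega_z}{2}\nonumber\\
&+\frac12\sqrt{(\hbar\omega_z)^2+(E_{\rm pot}-\varepsilon_\perp/2)^2}.
\label{mulow}
\end{align}
\textit{If also $\mu'\le\hbar\omega_z$, then}
\begin{equation}
\mu'\le3E_{\rm pot}+\frac{(\mu'-E_{\rm pot})\,\hbar\omega_z}{12\,(2\hbar\omega_z-\mu')} .
\label{muup}
\end{equation}

Part (i) follows from Eqs.~\eqref{three} and \eqref{tangent} and the bound $\langle\chi|U|\chi\rangle\le W(\mu')$, which is proved in appendix~B. Part (ii) is proved in appendix~C.

The width of the interval in Eq.~\eqref{pancake} is $(1-\nu)(1-M/W)$, and both factors are small for $^7$Li. As an illustration, take the trap of Ref.~\cite{Huh} with $q_c=320$~Hz and $\mu'=360$~Hz. Then $M=351$~Hz and $W=383.3$~Hz, so
\begin{equation}
0.9116<s<0.9192,\qquad 0.2816<\gamma<0.2847 .
\end{equation}
This interval covers every effect of the inhomogeneity, the kinetic energy, and the axial deformation of the cloud. It is forty times narrower than the range $0.27\pm0.06$.

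We now use the published cloud size, $E_{\rm pot}=120$~Hz. Equation~\eqref{mulow} gives $\mu'>360$~Hz. The bound $\mu'\le7E_{\rm pot}/2=420$~Hz shows that the conditions on $\mu'$ in Result~2 are met. Inserting it into Eq.~\eqref{muup} gives $\mu'<378.1$~Hz, and a second insertion gives $\mu'<375$~Hz. Hence $351~{\rm Hz}<M<366$~Hz and $W<401$~Hz.

For $q_c$ anywhere between 308 and 332~Hz, Eq.~\eqref{pancake} then yields $308/366<s<1-19/401$. Equivalently,
\begin{equation}
0.420<\frac{|c_2|}{c_0}<0.477,\qquad 0.268<\frac{a_2}{a_0}<0.315 .
\label{number}
\end{equation}
No calculated scattering length enters this interval, and it contains the calculated ratio. If one adopts $(2a_2+a_0)/3=12.5\,a_{\rm B}$, as Ref.~\cite{Huh} did, it corresponds to $a_2=6.9(4)\,a_{\rm B}$ and $a_0=23.7(7)\,a_{\rm B}$. The values reported there were $7(2)\,a_{\rm B}$ and $25(5)\,a_{\rm B}$.

\begin{table}
\begin{tabular}{l|c}
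Input (energies in Hz) & $a_2/a_0$\\ \hline
Breathing analysis of Ref.~\cite{Huh} & $0.27(6)$\\
Calculation~\cite{SKU,JH} & $0.285$\\ \hline
$q_c=320$, $E_{\rm pot}=120$ & $0.280$ to $0.301$\\
$308\le q_c\le332$, $E_{\rm pot}=120$ & $0.268$ to $0.315$\\
$308\le q_c\le332$, $\mu'=320$ & $0.225$ to $0.254$
\end{tabular}
\caption{Scattering length ratio of $^7$Li. The last three rows follow from Results 1 and 2 and include no uncertainty in $E_{\rm pot}$ or $\mu'$.}
\end{table}

Equation~\eqref{number} is a conditional statement. It assumes that the published $q_c$ and $E_{\rm pot}$ are accurate and refer to equally prepared condensates. A 10\% error in $E_{\rm pot}$ would move $\gamma$ by about 0.04. Such an error cannot be excluded, since the measured breathing frequency exceeds the nominal one by at least 10\%~\cite{Huh}.

The bounds also expose a conflict in the published numbers. By Eq.~\eqref{mulow}, $E_{\rm pot}=120$~Hz and $\mu'=320$~Hz cannot describe the same condensate. The second value leads, through Eq.~\eqref{three}, to the last row of Table~I, which excludes the calculated ratio. The approximate energies quoted in later work, $\mu'=310$~Hz and $q_c\simeq320$~Hz~\cite{Huh24}, also give $\nu>1$. If the calculation is right, a condensate with $q_c=320$~Hz in the trap of Ref.~\cite{Huh} must have $\mu'>359$~Hz. Measuring $q_c$ and $E_{\rm pot}$ on the same samples would decide the matter.

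\subsection{The ratio $a_2/a_0$ from a spin flip}

Matthews \textit{et al.} measured a ratio of scattering lengths from the ringing that follows a complete change of internal state~\cite{Matthews}. Related oscillations were later used for precision work on $^{87}$Rb~\cite{Egorov}. Both analyses need a model of the motion. The standard fact that the GP equation contains only the product of atom number and scattering length allows one to avoid such a model.

A condensate in a single Zeeman state obeys a scalar GP equation, with coupling $c_0$ in $|0\rangle$ and $c_0+c_2$ in $|1\rangle$. The ratio of these couplings is
\begin{equation}
f_*=1-\frac s2=\frac{3\gamma}{1+2\gamma}.
\end{equation}
We consider two sudden, spatially uniform operations on a scalar ground state. Each multiplies the nonlinear coefficient for the normalized wave function by a factor $1+\delta$.

The first is the complete flip $|0\rangle\to|1\rangle$ of Ref.~\cite{Huh}, for which $\delta=-s/2$. In the second, a fraction $f$ of a $|1\rangle$ condensate is transferred to $|0\rangle$, and the remaining atoms are removed. Here $\delta=f/f_*-1$. The field is kept above the critical point, so that the final spin state is stable. State-selective removal has already been demonstrated in this system~\cite{Huh24}.

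\textbf{Result 3.} \textit{Let $I>0$ be the initial interaction energy per atom.}

(i) \textit{In any trap and for each Cartesian direction,}
\begin{equation}
m\frac{d^2\langle x_j^2\rangle}{dt^2}\bigg|_{t=0}=2\delta I .
\label{acc}
\end{equation}
\textit{After the partial transfer, the cloud stays at rest if and only if $f=f_*$. This null gives $\gamma=f_*/(3-2f_*)$.}

(ii) \textit{In the two-dimensional GP equation with any harmonic trap, at all times,}
\begin{equation}
E_{\rm pot}(t)+\frac m8\frac{d^2\langle x^2+y^2\rangle}{dt^2}=E_{\rm pot}(0)+\frac{\delta I}{2}.
\label{invariant}
\end{equation}
\textit{For the complete flip, the long-time average obeys}
\begin{equation}
\frac{\overline{E_{\rm pot}}}{E_{\rm pot}(0)}=1-(1-\eta)\frac s4,\qquad 0<\eta\le\frac{\varepsilon_\perp}{2E_{\rm pot}(0)} .
\label{offset}
\end{equation}

Both parts follow from the virial identity~\cite{Dalfovo,PR},
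\begin{equation}
\frac m2\frac{d^2\langle x_j^2\rangle}{dt^2}=2K_j(t)-\langle x_j\partial_jV\rangle+I(t),
\label{virial}
\end{equation}
where $K_j$ is the kinetic energy per atom along $x_j$. The right side vanishes before the pulse, and the pulse changes only $I$, to $(1+\delta)I$. This proves Eq.~\eqref{acc}, so the cloud moves if $\delta\ne0$. If $\delta=0$, the equation of motion is unchanged and the ground state remains stationary.

In two dimensions, put $K_\perp=K_x+K_y$. The sum of Eq.~\eqref{virial} over $x$ and $y$ has right side $2E_{\rm tot}-4E_{\rm pot}(t)$, where $E_{\rm tot}$ is the conserved energy per atom. This is true for unequal frequencies as well. Before the pulse $K_\perp+I=E_{\rm pot}(0)$, so afterwards $E_{\rm tot}=2E_{\rm pot}(0)+\delta I$. Equation~\eqref{invariant} follows.

The finite energy bounds $d\langle x^2+y^2\rangle/dt$, so the second derivative averages to zero. This gives Eq.~\eqref{offset} with $\eta=K_\perp/E_{\rm pot}(0)$. The bound on $\eta$ is Eq.~\eqref{kinetic} of appendix~C.

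At $\eta=0$, Eq.~\eqref{offset} equals $(1+5\gamma)/(2+4\gamma)$, the isotropic formula of Ref.~\cite{Huh}. Coupling to the quadrupole mode therefore causes no correction to the long-time average. For that experiment $\eta\le0.0375$, so within the two-dimensional model the kinetic energy lowers the estimate $\gamma=0.27$ by at most 0.015. For a finite record, one can integrate Eq.~\eqref{invariant} against a weight that vanishes with its derivative at both ends. Two integrations by parts then remove the derivatives of the data.

The null in part (i) needs no knowledge of the trap, the magnification, or the absolute atom number. The signal in Eq.~\eqref{acc} is exactly linear in $f$. Near the expected value $f_*=0.544$, an error $\Delta f$ produces $\Delta\gamma\simeq0.8\,\Delta f$.

\section{Summary and Outlook}

We have bounded the interaction ratio of a ferromagnetic spin-1 condensate by its critical point and chemical potential, in a form that is optimal over all traps. For $^7$Li in a pancake trap, the error of this conversion is at most $\pm0.002$ in $a_2/a_0$ when the chemical potential is known. It is about $\pm0.01$ when only the cloud size is known. The published critical field and size give $0.268<a_2/a_0<0.315$, subject to the calibration discussed in Sec.~IV\,B. This is not a new measurement, and it does not supersede the molecular calculation.

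The remaining uncertainty lies in quantities that can be measured directly, and the null method offers an independent check. Comparing $q_c$ with $\mu-\varepsilon_0$ would also show on which side of the solvable point $a_0=4a_2$ lithium lies. A measurement at the $10^{-3}$ level would have to account for effects outside our model, including dipolar forces, thermal atoms, the pulse duration, and the field dependence of the scattering lengths.

\section{Appendix}

\subsection{Optimality of the trap-independent bound}

Set $\hbar^2/2m=1$. Fix a smooth function $0\le\zeta\le1$, not identically zero, supported in $r<1$. For $0<p\le1$ define
\begin{equation}
g=e^{-p^2r^2},\qquad \rho=(p+\zeta)g .
\end{equation}
For $\lambda>0$, the potential $V=\nabla^2\sqrt\rho/\sqrt\rho-\lambda\rho+{\rm const}$ is an admissible trap. The function $\phi\propto\sqrt\rho$ solves Eq.~\eqref{GP} with $U=\lambda\rho$ and $c_0N=\lambda\int\rho$. It is positive, so $L\ge0$, and Eq.~\eqref{global} with $\psi_{\pm1}=0$ shows that it is the scalar minimizer. Writing $u=\sqrt\rho\,w$ gives $\Lambda(\sigma)=G(\sigma\lambda)$, where
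\begin{equation}
G(\lambda)=\max_w\frac{\int(\lambda\rho^2w^2-\rho|\nabla w|^2)}{\int\rho w^2}.
\end{equation}
For $\lambda>0$ this function is positive, increasing, and continuous.

We first bound $G$ from above. With $v=\sqrt g\,w$,
\begin{equation}
\int g|\nabla w|^2=\int\left[|\nabla v|^2+(p^4r^2-3p^2)v^2\right].
\end{equation}
Hardy's inequality, $\int|\nabla v|^2\ge\int v^2/4r^2$, and $\rho\ge pg$ then give
\begin{equation}
\int\rho|\nabla w|^2\ge\frac p4\int_{r<1}gw^2-3p^2\int\rho w^2 .
\end{equation}
Also $\rho^2\le p\rho+2g$ for $r<1$, and $\rho^2\le p\rho$ elsewhere. Hence $G(p/8)\le4p^2$.

For a lower bound, fix a smooth $w$ that equals 1 for $r\le1$ and vanishes for $r\ge2$. Then $\int\rho^2w^2\ge e^{-2}\int\zeta^2$ and $\int\rho|\nabla w|^2\le p\int|\nabla w|^2$, while $\int\rho w^2\le2\int w^2$. So $G(Cp)\ge p$ for some constant $C>1$ independent of $p$.

Now fix $0<\theta<1$ and an integer $k$ with $\theta^kC\le1/8$. Then
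\begin{equation}
\prod_{j=0}^{k-1}\frac{G(\theta^{j+1}Cp)}{G(\theta^jCp)}\le4p ,
\end{equation}
so one factor is at most $(4p)^{1/k}$. Thus $G(\theta\lambda)/G(\lambda)$ can be made arbitrarily small. At fixed $p$ this quotient tends to $\theta$ as $\lambda\to0$, since $G(0)=0$ and $G'(0)=\int\rho^2/\int\rho>0$. By continuity, every value in $(0,\theta)$ occurs.

Since $\nu=G(s\lambda)/G(\lambda)$, the choice $\theta=s$ gives all $\nu\in(0,s)$ when $s<1$. The choice $\theta=1/s$ gives all $\nu>s$ when $s>1$.

\subsection{Upper bounds on the mean field}

We use a standard comparison argument~\cite{Brezis}. Put $\psi=\sqrt N\phi$. Suppose that $\Phi>0$ satisfies $(H_0+c_0\Phi^2-\mu)\Phi\ge0$ and $|\nabla\Phi|\le C(1+|z|)\Phi$. Then $v=\max(\psi-\Phi,0)$ has finite energy. Subtract the inequality for $\Phi$ from the equation for $\psi$, multiply by $v$, and integrate:
\begin{equation}
\langle v|L|v\rangle+c_0\int v^2(\psi\Phi+\Phi^2)\le0 .
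\end{equation}
As $L\ge0$, we get $v=0$, that is, $\psi\le\Phi$. The constant $\Phi^2=\mu/c_0$ gives $U\le\mu$.

For a pancake trap, set $\hbar=m=\omega_z=1$. Let $\chi_z$ be the axial oscillator ground state. Let $\Phi(z)$ be the positive minimizer of
\begin{equation}
\int dz\left[\tfrac12\Phi'^2+(\tfrac12z^2-\mu)\Phi^2+\tfrac12c_0\Phi^4\right].
\end{equation}
It is nonzero because $\mu>1/2$. By uniqueness and symmetric rearrangement, it is even and nonincreasing in $|z|$. With $U_z=c_0\Phi^2$ it solves
\begin{equation}
A_z\Phi=\mu'\Phi,\qquad A_z=\tfrac12(-\partial_z^2+z^2-1)+U_z .
\end{equation}
Evaluating this at the maximum $z=0$ gives $U_z\le\mu'+1/2$.

The quotient $w=\Phi/\chi_z$ obeys $(\chi_z^2w')'=2(U_z-\mu')\chi_z^2w$. On $z>0$ the right side changes sign once, from positive to negative, and $\chi_z^2w'$ vanishes at $0$ and at infinity. Hence $w'\ge0$ there, which also gives $|\Phi'|\le|z|\Phi$. Since $V_\perp\ge0$, the comparison applies and $U\le U_z$. Let brackets denote axial averages with weight $\chi_z^2$. Then
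\begin{equation}
\langle\chi|U|\chi\rangle\le\bar U\equiv\langle U_z\rangle .
\end{equation}

Next, compare $U_z$ with the Gaussian $U_G=\bar U\chi_z^2/\langle\chi_z^2\rangle$, which has the same mean. Because $w$ is nondecreasing, $U_z-U_G$ changes sign once, from negative to positive, at some $|z|=z_*$. The sum $U_z+U_G$ is decreasing in $|z|$. Calling its value there $S_*$, we find
\begin{equation}
\langle U_z^2-U_G^2\rangle=\langle(U_z-U_G)(U_z+U_G-S_*)\rangle\le0 .
\end{equation}
Gaussian integration gives $\langle U_G^2\rangle=\beta\bar U^2$, so $\langle U_z^2\rangle\le\beta\bar U^2$.

The last step is Temple's argument~\cite{Temple}. On even functions, the lowest eigenvalue of $A_z$ is $\mu'$, and all others are at least 2. Therefore $(A_z-\mu')(A_z-2)\ge0$ on that subspace. Taking the expectation in $\chi_z$, and using $A_z\chi_z=U_z\chi_z$, gives $P(\bar U)\ge0$, where
\begin{equation}
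P(X)=\beta X^2-(\mu'+2)X+2\mu' .
\end{equation}
For $\mu'\le0.8$,
\begin{equation}
P(\mu'+\tfrac12)=(\beta-1)\mu'^2+(\beta-\tfrac12)\mu'+\tfrac14\beta-1<0 .
\end{equation}
So $\mu'+1/2$ lies between the two roots of $P$. As $\bar U\le\mu'+1/2$, it follows that $\bar U$ is at most the smaller root, which is $W(\mu')$. This root increases with $\mu'$, because $P'(W)<0$ and $\partial P/\partial\mu'=2-W>0$.

\subsection{Chemical potential from the cloud size}

Again set $\hbar=m=\omega_z=1$. In a harmonic direction $j$, Eq.~\eqref{GP} implies
\begin{equation}
(L+2U)\partial_j\phi=-\omega_j^2x_j\phi,\qquad L(x_j\phi)=-\partial_j\phi .
\end{equation}
These relations give
\begin{gather}
\langle\partial_j\phi|L|\partial_j\phi\rangle\le\tfrac12\omega_j^2,\qquad
\langle x_j\phi|L|x_j\phi\rangle=\tfrac12,\label{half}\\
\langle\partial_j\phi|L|x_j\phi\rangle=-2K_j .
\end{gather}
The Cauchy-Schwarz inequality for $L\ge0$ yields, in any dimension,
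\begin{equation}
K_j\le\omega_j/4,\qquad K_\perp\le\varepsilon_\perp/2 .
\label{kinetic}
\end{equation}

Let $V_j$ be the potential energy per atom along $x_j$. The stationary virial identity is $V_j=K_j+I/2$. Together with $K_jV_j\ge\omega_j^2/16$ from the uncertainty relation, Eq.~\eqref{kinetic} gives $V_j\ge\omega_j/4$. Hence
\begin{equation}
I=E_{\rm pot}-K_\perp\ge E_{\rm pot}-\varepsilon_\perp/2\ge0 .
\end{equation}
Define the axial excitation energy $D=K_z+V_z-1/2$. Since $\mu=\sum_j(K_j+V_j)+2I$, we have exactly
\begin{equation}
\mu'=3E_{\rm pot}-K_\perp+D .
\label{muexact}
\end{equation}
From $K_z\le1/4$ we get $D\le I/2\le E_{\rm pot}/2$, and so $\mu'\le7E_{\rm pot}/2$. In the other direction,
\begin{equation}
(D+\tfrac12)^2=(V_z-K_z)^2+4K_zV_z\ge\tfrac14(I^2+1),
\end{equation}
which with Eqs.~\eqref{kinetic} and \eqref{muexact} proves Eq.~\eqref{mulow}.

For the upper bound, assume $\mu'\le1$ and put $b=(\partial_z+z)\phi$. This function is odd in $z$, and $\|b\|^2=2D$. Applying $\partial_z+z$ to Eq.~\eqref{GP} gives
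\begin{equation}
(L+2U+1)\,b=2zU\phi .
\label{beq}
\end{equation}
The operator is strictly positive, and the right side is positive for $z>0$. Testing with the negative part of $b$ on that half space shows that $b\ge0$ there. Thus $\int z\phi b\,dz\ge0$, which means that for every $(x,y)$
\begin{equation}
\int z^2\phi^2dz\ge\frac12\int\phi^2dz .
\label{wide}
\end{equation}

On odd functions the axial oscillator energy is at least $3/2$, so $L\ge1-\mu'+V_\perp+U$. Apply this to $z\phi$, and use Eqs.~\eqref{half} and \eqref{wide}:
\begin{equation}
\int z^2U\phi^2\le\tfrac12(\mu'-E_{\rm pot}).
\end{equation}
Finally, take the inner product of Eq.~\eqref{beq} with $b$ and use the same lower bound on $L$:
\begin{equation}
(2-\mu')\|b\|^2\le\int U(2z\phi b-3b^2)\le\frac13\int z^2U\phi^2 .
\end{equation}
Therefore $D\le(\mu'-E_{\rm pot})/[12(2-\mu')]$, and Eq.~\eqref{muexact} gives Eq.~\eqref{muup}.

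\begin{thebibliography}{99}
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998).
\bibitem{Ohmi} T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{SKU} D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. \textbf{85}, 1191 (2013).
\bibitem{JH} P. S. Julienne and J. M. Hutson, Phys. Rev. A \textbf{89}, 052715 (2014).
\bibitem{Huh} S. Huh, K. Kim, K. Kwon, and J.-y. Choi, Phys. Rev. Research \textbf{2}, 033471 (2020). Numerical values are taken from arXiv:2006.06228.
\bibitem{Sadler} L. E. Sadler \textit{et al.}, Nature \textbf{443}, 312 (2006).
\bibitem{Saito} H. Saito, Y. Kawaguchi, and M. Ueda, Phys. Rev. A \textbf{75}, 013621 (2007).
\bibitem{Baraban} M. Baraban, H. F. Song, S. M. Girvin, and L. I. Glazman, arXiv:0807.1280.
\bibitem{Klempt} C. Klempt \textit{et al.}, Phys. Rev. Lett. \textbf{103}, 195302 (2009).
\bibitem{Schmied} C.-M. Schmied, T. Gasenzer, M. K. Oberthaler, and P. G. Kevrekidis, arXiv:1905.03069.
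\bibitem{Satapathy} S. Satapathy, P. K. Kanjilal, and A. Bhattacharyay, arXiv:2601.18764.
\bibitem{Schnee} K. Schnee and J. Yngvason, arXiv:math-ph/0510006.
\bibitem{Mateo} A. Mu\~noz Mateo and V. Delgado, Phys. Rev. A \textbf{77}, 013617 (2008).
\bibitem{Yu} X. Yu and P. B. Blakie, arXiv:2204.01878.
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{Lin} L. Lin and I-L. Chern, arXiv:1302.0279.
\bibitem{Huh24} S. Huh \textit{et al.}, Nat. Phys. \textbf{20}, 402 (2024); arXiv:2303.05230.
\bibitem{Matthews} M. R. Matthews \textit{et al.}, Phys. Rev. Lett. \textbf{81}, 243 (1998).
\bibitem{Egorov} M. Egorov \textit{et al.}, Phys. Rev. A \textbf{87}, 053614 (2013).
\bibitem{Dalfovo} F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{71}, 463 (1999).
\bibitem{PR} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
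\bibitem{Brezis} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).
\bibitem{Temple} G. Temple, Proc. R. Soc. London A \textbf{119}, 276 (1928).
\end{thebibliography}

\end{document}
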